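\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf C}
\newcommand{\D}{\mathbf D}
\newcommand{\PP}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\head}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\nobreak\bigskip\noindent}
\newcommand{\para}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\cont}{\par\medskip}
\begin{document}
\title{Short proofs of the semi-positivity theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give short proofs of the theorems of Fujino, Fujisawa and Saito on dualizing sheaves and semi-positivity. The weight filtration on the dualizing sheaf of a simple normal crossing pair is shown to be given by the ideals of the unions of strata, using one local exact sequence. The semi-positivity theorem for admissible variations of mixed Hodge structure is deduced from Griffiths' curvature formula and the maximum principle. This argument treats curves in the boundary like all other curves. It needs no limit mixed Hodge structure, ${\rm SL}_2$-orbit theorem, $L^2$-estimate or vanishing theorem.
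\end{abstract}
\maketitle

\head{Introduction}
Let $(X,D)$ be a reduced simple normal crossing pair of dimension $n$. Thus, Zariski-locally, there is a simple normal crossing divisor $X+D'$ on a smooth variety $V$, with $X$ and $D'$ having no common component, such that $D=X\cap D'$. We follow the notation of [FFS]. For $k\ge1$, let $X^{[k]}$ be the disjoint union of the $k$-fold intersections of the components of $X$. For $l\ge0$, let $D^{[k,l]}$ be the disjoint union of the $l$-fold intersections of the components of the pull-back of $D$ to $X^{[k]}$. The connected components of $D^{[k,l]}$ are smooth closed subvarieties of $X$ of dimension $n+1-k-l$, called {\it strata}. Put
$$\I_d:=\hbox{the ideal in $\OO_X$ of the reduced union of the strata of dimension}\le d.$$
Let $j$ be the inclusion of $U:=X\setminus D$ in $X$, and consider the mixed Hodge module
$$\M:=j_*\D\Q_{h,U}[-n].$$
Here $\Q_{h,U}$ is the constant object of Saito's theory and $\D$ is the duality functor. Hodge filtrations are those of the underlying right $\DD$-modules. The first main result of [FFS] is the following, apart from the formula for $W_q$.

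\para{Theorem 1.} {\it We have $F_{-1}\M=0$, and there is a canonical isomorphism $F_0\M=\omega_X(D)$. The filtration induced on this sheaf by the weight filtration of $\M$ satisfies}
$$W_q\,\omega_X(D)=\I_{-q-1}\cdot\omega_X(D),\qquad
\Gr^W_q\omega_X(D)=\bigoplus_{k+l=n+q+1}\omega_{D^{[k,l]}}.$$

In [FFS] both sides are filtered by means of \v Cech complexes and duality, and are identified step by step by comparing extension classes. We observe that the local presentation of $\M$ as a quotient $\omega_V(*(X+D'))/\omega_V(*D')$ already gives the whole theorem. This presentation appears in [FFS, 2.4(iii)], and the local nature of the statement is noted in [FFS, 4.7], but there it still rests on the calculation of extension groups. For smooth $X$, the description of $W$ by ideals is a form of Deligne's filtration [De]; see [Ol, Prop.~4.3]. Filtrations by the ideals of unions of strata are also used in [CCM].

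As in [FFS], Theorem~1 has the following consequence.

\para{Corollary 1.} {\it For a projective morphism $f$ from $X$ to a smooth variety $Y$, there is a spectral sequence
$$E_1^{-q,i+q}=\bigoplus_{k+l=n+q+1}R^if_*\omega_{D^{[k,l]}/Y}\ \Longrightarrow\ R^if_*\omega_{X/Y}(D).$$
It degenerates at $E_2$, and $d_1$ splits, so that each $E_2$-term is a direct factor of the corresponding $E_1$-term.}
\cont
A vector bundle on $Y$ is {\it semi-positive} if, after pull-back to any smooth complete curve, all its quotient line bundles have degree $\ge0$. Put $r:=n-\dim Y$, and consider the condition
\begin{itemize}
\item[$(*)$] every stratum dominates $Y$, and the sheaves $R^{r-i}(fj)_!\Q_U$ ($i\in\mathbf Z$) are locally constant on the complement $Y'$ of a normal crossing divisor $E\subset Y$.
\end{itemize}

\para{Corollary 2} ([FF1], [Kaw2], [FFS]). {\it Assume that $(*)$ holds, that $Y$ is complete, and that $R^{r-i}(fj)_!\Q_U|_{Y'}$ has unipotent local monodromies along $E$. Then $R^if_*\omega_{X/Y}(D)$ is a semi-positive vector bundle.}
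\cont
This is obtained by combining the next two theorems.

\para{Theorem 2} ([FF1], [FFS]). {\it Assume $(*)$. Let $\HH$ be the variation of mixed Hodge structure dual to $R^{r-i}(fj)_!\Q_U|_{Y'}$, and let $M$ be its Deligne extension with eigenvalues of the residues in $(-1,0]$. Then $F^1\HH=0$ and, with $\iota:Y'\to Y$ the inclusion,
$$R^if_*\omega_{X/Y}(D)=M\cap\iota_*F^0\HH.$$
So this sheaf, if nonzero, is the canonical extension of the first nonzero piece of the Hodge filtration of $\HH$.}

\para{Theorem 3} ([FF1], [FFS]). {\it Let $E$ be a normal crossing divisor on a complex manifold $Y$, for instance on a smooth complete variety. Let $(M,F)$ be a vector bundle on $Y$ filtered by subbundles. Assume that it is the Deligne extension of an admissible variation of mixed $\R$-Hodge structure on $Y\setminus E$ with unipotent local monodromies. If $F^{p_0+1}M=0$, then $F^{p_0}M$ is semi-positive.}
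\cont
The pure case goes back to Fujita [Ft], Zucker [Zu] and Kawamata [Kaw1]. The difficulty lies in the curves contained in $E$, on which the Hodge metric is not defined. In [Kaw1], [FF1] and [FFS] the variation is degenerated to the boundary, and the last two papers use the several-variable ${\rm SL}_2$-orbit theorem [CKS] to control the result. In [FF2] and [Br] the Hodge metric is extended as a singular metric with zero Lelong numbers. One then appeals to Demailly's regularization theorem [Dm], or to the theorems of Skoda and Nadel. The recent papers [FT] and [FX] also pass from growth estimates to nefness by regularization or by $L^2$-estimates. Other proofs use reduction to positive characteristic [Ar], or nearby cycles and a vanishing theorem for twisted Hodge modules [Yu].

We keep the metric point of view, but we never extend the metric or the variation to $E$. If a curve had negative degree, an explicit function on a neighborhood of the curve would have a maximum at a point {\it outside} $E$ where one of its Laplacians is positive. This is the proof of Proposition~(4.2), which is the main new point. The crude bound on the Hodge metric that it needs is classical, and we include its short proof. Thus Theorem~3 is proved from the curvature formula and the definition of admissibility alone. The other statements use the general formalism of mixed Hodge modules, in terms of which Theorem~1 is phrased.

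Section~1 lists the parts of that formalism which we need. Section~2 proves Theorem~1 and Corollary~1, and Section~3 proves Theorem~2 and Corollary~2. Section~4, which is independent of the others, proves Theorem~3. Throughout, $Y$ is assumed connected.

\head{1. Preliminaries on mixed Hodge modules}
The material of this section is standard; see [Sa1] and [Sa2].

\para{1.1. The functor $F_0$.}
The Hodge filtration of a mixed Hodge module $\NN$ on a variety $Z$ is defined using local embeddings of $Z$ in smooth varieties. If $F_{-1}\NN=0$, then $F_0\NN$ is a coherent $\OO_Z$-module independent of the embeddings. We use the following facts.
\begin{itemize}
\item[(a)] The functors $F_p$ and $W_q$ are exact.
\item[(b)] Mixed Hodge modules have finite length. The pure ones (always polarizable) are semisimple.
\item[(c)] Let $f$ be projective. If $\NN$ is pure of weight $q$, then $H^if_*\NN$ is pure of weight $q+i$. If $F_{-1}\NN=0$, then $F_{-1}H^if_*\NN=0$ and $F_0H^if_*\NN=R^if_*F_0\NN$.
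\end{itemize}

\para{1.2. Localization.}
For $Z$ of pure dimension $d$, put $\K_Z:=\D\Q_{h,Z}[-d]$. Let $V$ be smooth of dimension $d$. Then $\K_V$ is pure of weight $-d$, its $\DD$-module is $\omega_V$, and $F_{-1}=0$, $F_0=\omega_V$. For a reduced divisor $B\subset V$, let $\K_V(*B)$ be the direct image of $\K_{V\setminus B}$. It is a mixed Hodge module with $\DD$-module $\omega_V(*B)$. Since $\D\Q_h$ is preserved by extraordinary pull-back, the localization triangle reads
$$\K_V\to\K_V(*B)\to\K_B\buildrel{+1}\over\longrightarrow.\leqno(1.2.1)$$

If $B$ is smooth, this is a short exact sequence whose outer terms have weights $-d$ and $1-d$, and $F_0\K_B$ is the subsheaf $\omega_V(B)/\omega_V$ of $\omega_V(*B)/\omega_V$. Hence $F_0\K_V(*B)=\omega_V(B)$, its part of weight $-d$ is $\omega_V$, and its map to $F_0\K_B=\omega_B$ is the Poincar\'e residue.

Suppose next that $B=\{x_1\cdots x_m=0\}$ in local coordinates $x_1,\dots,x_d$. Then $\K_V(*B)$ is \'etale-locally an external product of one-variable modules of the preceding kind, with the product filtrations. So $F_{-1}=0$, and the weight on $F_0$ counts the poles:
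$$F_0\K_V(*B)=\omega_V(B),\qquad F_0W_{s-d}\,\K_V(*B)=\J_s\cdot\omega_V(B).\leqno(1.2.2)$$
Here $\J_s$ is the ideal generated by the monomials
$$\mu_I:=\prod_{i\le m,\ i\notin I}x_i\qquad\bigl(I\subset\{1,\dots,m\},\ |I|\le s\bigr).$$

\para{1.3. Extension by zero.}
Let $\iota:Y'\to Y$ be the inclusion of the complement of a normal crossing divisor in a smooth variety. A mixed Hodge module $\NN'$ on $Y'$ whose perverse sheaf is a shifted local system is given by an admissible variation $\HH$, indexed so that $F_p\NN'=\omega_{Y'}\otimes F^{-p}\HH$. Let $M$ be the Deligne extension of $\HH$ with eigenvalues of the residues in $(-1,0]$. By Saito's construction, the filtered $\DD$-module of $\iota_!\NN'$ is obtained from $(\omega_Y\otimes M,F)$ by extending scalars from logarithmic differential operators to $\DD_Y$; see [Sa2, 3.10, 3.11 and 3.27]. In particular, if $F^1\HH=0$, then
$$F_0\,\iota_!\NN'=\omega_Y\otimes(M\cap\iota_*F^0\HH).\leqno(1.3.1)$$
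This will be used only in Section~3.

\head{2. Proof of Theorem 1}
We compute $(F_0\M,W)$ locally, and then note that the result is global.

\para{2.1. The filtered sheaf.}
Choose a local embedding $X\subset V$ with coordinates $x_1,\dots,x_{n+1}$ such that
$$X=\{x_1\cdots x_a=0\},\qquad D'=\{x_{a+1}\cdots x_m=0\},$$
and put $B:=X+D'$. Write (1.2.1) for the divisor $U\subset V\setminus D'$, and take its direct image to $V$. The first morphism becomes the inclusion $\omega_V(*D')\subset\omega_V(*B)$. So we get an exact sequence of mixed Hodge modules
$$0\to\K_V(*D')\to\K_V(*B)\to\M\to0.$$
By (1.1)(a), (1.2.2) and adjunction, we have $F_{-1}\M=0$ and
$$F_0\M=\omega_V(B)/\omega_V(D')=\omega_X(D),\qquad F_0W_{s-n-1}\M=\J_s\cdot\omega_X(D).\leqno(2.1.1)$$

The ideal $\J_s+(x_1\cdots x_a)$ is generated by square-free monomials, so it is radical. Its zero set consists of the points of $X$ at which more than $s$ of $x_1,\dots,x_m$ vanish. This is the union of the strata of dimension $\le n-s$. Thus $\J_s\OO_X=\I_{n-s}$, which is the formula for $W_q$ with $q=s-n-1$.

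On the smooth locus of $U$ we have $F_0\M=\omega_X$ by definition. There the isomorphism in (2.1.1) is the identity, since the maps from $\omega_V(B)$ to both sides are the Poincar\'e residue. This locus is dense, $X$ is reduced, and $\omega_X(D)$ is invertible. Hence the local isomorphisms agree on overlaps, and define a canonical global one.

\para{2.2. The graded pieces.}
For a stratum $Z$ of dimension $d$, let $\partial Z$ be the union of the smaller strata contained in $Z$. Locally $Z=\{x_i=0\ (i\in I)\}$ with $|I|=n+1-d$, and $\partial Z$ is the divisor of $\mu_I$ on $Z$. Restriction of functions gives
$$\I_{d-1}/\I_d\ \buildrel\sim\over\longrightarrow\ \bigoplus_{\dim Z=d}\OO_Z(-\partial Z).\leqno(2.2.1)$$
Indeed, this map is injective by the definition of $\I_d$. It is surjective because $\mu_I\in\I_{d-1}$ generates the summand for $Z$ and vanishes on the other strata of dimension $d$.

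Choose a component $X_1$ of $X$ containing $Z$. By adjunction, $\omega_X(D)|_{X_1}=\omega_{X_1}(\partial X_1)$. Taking residues along the components of $\partial X_1$ containing $Z$, in any fixed order, we get $\omega_X(D)|_Z\cong\omega_Z(\partial Z)$. Tensoring (2.2.1) with $\omega_X(D)$ therefore gives
$$\Gr^W_{-d}\,\omega_X(D)=\bigoplus_{\dim Z=d}\omega_Z.$$
The strata of dimension $-q$ are the components of the $D^{[k,l]}$ with $k+l=n+q+1$. Theorem~1 is proved.\qed

\para{2.3. Proof of Corollary 1.}
This deduction is the one in [FFS]. The filtration $W$ gives a spectral sequence of mixed Hodge modules
$$E_1^{-q,i+q}=H^if_*\Gr^W_q\M\ \Longrightarrow\ H^if_*\M.\leqno(2.3.1)$$
The term $E_1^{-q,i+q}$ is pure of weight $i+q$. So $d_1$ splits by semisimplicity, and each higher differential vanishes because its source and target have different weights. Apply the exact functor $\omega_Y^{-1}\otimes F_0$, and use (1.1)(c) and Theorem~1.\qed

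\head{3. Proof of Theorem 2}
We compare the direct image with the extension by zero of its restriction to $Y'$. We need Koll\'ar's theorem [Ko, Thm.~2.1]: if $Z$ is smooth and irreducible and $f:Z\to Y$ is projective and surjective, then $R^if_*\omega_Z$ is torsion-free. (The statement is local on $Y$, so it reduces to the case of projective varieties by compactification.)

\para{3.1. Proof of Theorem 2.}
Put $\NN:=H^if_*\M$, so that $F_{-1}\NN=0$ and $F_0\NN=R^if_*\omega_X(D)$. This module is dual to $H^{-i}f_*(j_!\Q_{h,U}[n])$. By $(*)$, the perverse sheaf of the latter restricts on $Y'$ to $R^{r-i}(fj)_!\Q_U[\dim Y]$. So $\iota^*\NN$ corresponds to $\HH$ as in (1.3), and $F^1\HH=0$. By (1.3.1) it suffices to show that the adjunction morphism
$$\alpha:\iota_!\iota^*\NN\to\NN$$
is bijective on $F_0$. It is injective on $F_0$, since it is bijective over $Y'$ and (1.3.1) is torsion-free.

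Let $\mathcal S$ be a simple constituent of ${\rm Coker}\,\alpha$. It is supported on $E$. Being a constituent of $\NN$, it is also a direct factor of an $E_1$-term of (2.3.1). By Theorem~1, $F_0\mathcal S$ is then a direct factor of a sum of sheaves $R^if_*\omega_Z$ with $Z$ a stratum. These sheaves are torsion-free, so $F_0\mathcal S=0$. By exactness $F_0\,{\rm Coker}\,\alpha=0$, and $\alpha$ is surjective on $F_0$.\qed

\para{3.2. Proof of Corollary 2.}
For an admissible variation with unipotent local monodromies, the sheaves $M\cap\iota_*F^p\HH$ are subbundles of $M$ by [Kas, Prop.~1.11.3]. (In the pure case this is part of the nilpotent orbit theorem [Sch].) Now apply Theorem~2, and Theorem~3 with $p_0=0$.\qed

\head{4. Proof of Theorem 3}
In this section we work on complex manifolds. For a coordinate $x$ we write $\Delta_x:=\partial^2/\partial x\partial\bar x$.

\para{4.1. Logarithmic growth.}
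Let $E$ be a reduced divisor on a complex manifold $P$, and let $G$ be a vector bundle on $P$. A smooth hermitian metric $h$ on $G|_{P\setminus E}$ has {\it logarithmic growth} if, near each point of $E$,
$$\lambda^{-K}h_0\le h\le\lambda^Kh_0,\qquad\lambda:=-\log|s|.\leqno(4.1.1)$$
Here $s$ is a local equation of $E$, $h_0$ is a smooth metric on $G$, and $K$ is a constant. This property passes to subbundles, duals, quotient bundles, and pull-backs by submersions.

\para{4.2. Proposition.} {\it Let $L$ be a line bundle on $P$. Suppose that $L|_{P\setminus E}$ has a metric $h$ with semi-positive curvature and logarithmic growth. Then $\deg g^*L\ge0$ for every holomorphic map $g$ from a compact Riemann surface $C$ to $P$.}

\medskip\noindent{\it Proof.}
Replacing $P$ by $C\times P$ and $g$ by its graph, we may assume that $C$ is a submanifold of $P$. Suppose that $\deg L|_C<0$. Then $L|_C$ has a metric of negative curvature, which we extend to a smooth metric $h_0$ on $L$. We define three functions:
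\begin{itemize}
\item $u$ is given on $P\setminus E$ by $h=e^{-u}h_0$;
\item $\sigma$ is the squared norm of the canonical section of $\OO_P(E)$, for some smooth metric;
\item $\rho$ is the squared distance to $C$, for some Riemannian metric on $P$. It is smooth near $C$.
\end{itemize}
Cover $C$ by finitely many relatively compact charts with coordinates $(x,z)\in\C\times\C^{\dim P-1}$ in which $C=\{z=0\}$. For small $\rho_0>0$, the tube $T:=\{\rho\le\rho_0\}$ is compact and covered by these charts, and there are constants $c,K>0$ such that, in each chart, on $T\setminus E$,
$$\Delta_xu\ge c,\qquad\Delta_x\log\sigma\ge-K,\qquad\Delta_x\rho\le K\rho.\leqno(4.2.1)$$
The first inequality holds because $\sqrt{-1}\,\partial\bar\partial u$ is the curvature of $h$ minus that of $h_0$, and the latter is negative in the $x$-direction near $C$. The second holds because $\log\sigma$ is locally the sum of a function pluriharmonic off $E$ and a smooth function. For the third, note that $\rho$ is comparable to $|z|^2$. So $\rho$, and hence also $\Delta_x\rho$, vanishes to second order along $\{z=0\}$.

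Fix a germ of a holomorphic arc $\gamma$ with $\gamma(0)\in C$ and $\gamma(t)\notin E$ for $t\ne0$. Let $m\ge0$ be its intersection multiplicity with $E$. Put $\delta:=c/3K$ and $\eta:=\delta/(m+1)$, and for $\ep>0$ set
$$\Phi_\ep:=u+\eta\log\sigma-\delta\log(\rho+\ep).$$
Since $\Delta_x\log(\rho+\ep)\le\Delta_x\rho/(\rho+\ep)\le K$, we get
$$\Delta_x\Phi_\ep\ge c-\eta K-\delta K>0\quad\hbox{on }T\setminus E.\leqno(4.2.2)$$

By (4.1.1), we have $|u|=O(\log\lambda)$ near $E$, whereas $\log\sigma=-2\lambda+O(1)$. So $u+\eta\log\sigma$ tends to $-\infty$ at $E$, and it is bounded above on $T\setminus E$ by some constant $b$. In particular $\Phi_\ep$ attains its maximum on $T\setminus E$. By (4.2.2) it can do so only where $\rho=\rho_0$. Hence $\Phi_\ep\le b-\delta\log\rho_0$, a bound independent of $\ep$. Letting $\ep\to0$, we obtain
$$u+\eta\log\sigma\le\delta\log\rho+b-\delta\log\rho_0\quad\hbox{on }T\setminus E.$$

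Evaluate this at $\gamma(t)$ as $t\to0$. We have
$$u=o(\log|t|),\qquad\log\sigma=2m\log|t|+O(1),\qquad\log\rho\le2\log|t|+O(1).$$
Dividing by $2\log|t|<0$, we find $m\eta\ge\delta$. This contradicts the choice of $\eta$.\qed

\para{4.3. The curvature formula.}
Consider a polarized variation of Hodge structure on the unit disk with coordinate $t$. The Hodge decomposition identifies its smooth bundle with $\bigoplus_p\Gr^p_F$. Let $\nabla^h$ be the Chern connection of this holomorphic bundle for the Hodge metric $h$. Let $A$ be the holomorphic endomorphism induced by $\nabla_{\partial/\partial t}$, which lowers $p$ by one. Griffiths' formulas ([Gr]; see also [Sch, \S7]) are
$$\nabla=\nabla^h+A\,dt+A^*d\bar t,\qquad(\nabla^h)^2=(A^*A-AA^*)\,dt\wedge d\bar t.\leqno(4.3.1)$$
If $F^{p_0+1}=0$, then $A^*$ vanishes on $F^{p_0}$, and the curvature of $F^{p_0}$ is $A^*A\ge0$. Restricting to disks, we see that $F^{p_0}$ is Griffiths semi-positive over a base of any dimension.

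\para{4.4. Lemma.} {\it Let $E\subset Y$ be a normal crossing divisor, and let $M$ be the Deligne extension of a polarized variation of Hodge structure on $Y\setminus E$ with unipotent local monodromies. Then the Hodge metric on $M$ has logarithmic growth.}

\medskip\noindent{\it Proof.}
We first work on a disk as in (4.3). A holomorphic section $e$ of a hermitian bundle with curvature $R\,dt\wedge d\bar t$ satisfies $\Delta_t\log|e|^2\ge-\langle Re,e\rangle/|e|^2$ where it is nonzero. Apply this to the section $A$ of the endomorphism bundle, with the Hilbert--Schmidt norm. By (4.3.1),
$$\Delta_t\log|A|^2\ge\frac{\langle[[A,A^*],A],A\rangle}{|A|^2}=\frac{|[A,A^*]|^2}{|A|^2}\ge c|A|^2.$$
The constant $c>0$ depends only on the rank. It exists because the nilpotent matrices of norm one form a compact set containing no normal matrix. For $a<1$, at a positive maximum of $|A|^2(a^2-|t|^2)^2$ on $\{|t|\le a\}$, this inequality gives $c|A|^2\le2a^2/(a^2-|t|^2)^2$. Letting $a\to1$, we get $|A|^2(1-|t|^2)^2\le2/c$ everywhere.

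If $v\ne0$ is a flat section, then $|d\log|v|_h|\le2|A|\,|dt|$ by (4.3.1). So $\log|v|_h$ is Lipschitz for the Poincar\'e metric, with a constant depending only on the rank.

Now take a unit polydisk in $Y$ in which $E=\{y_1\cdots y_k=0\}$, and put $\lambda=-\log|y_1\cdots y_k|$. The universal cover of the complement of $E$ is a product of disks and of $k$ upper half-planes, with $y_l=\exp(2\pi\sqrt{-1}\,\tau_l)$ for $l\le k$. Each point of the complement near the origin has a lift with $0\le{\rm Re}\,\tau_l\le1$ and $1\le{\rm Im}\,\tau_l\le\lambda$. Moving one coordinate at a time, we reach this lift from a fixed base point by a path of Poincar\'e length $O(\log\lambda)$. Hence there is a constant $K$ such that, at this lift, every multivalued flat section $v$ satisfies
$$\lambda^{-K}\|v\|\le|v|_h\le\lambda^K\|v\|,$$
where $\|v\|$ is the norm at the base point.

The bundle $M$ is trivialized by the sections $\exp(-\sum_l\tau_lN_l)v$, where the $N_l$ are the logarithms of the local monodromies. These commute and are nilpotent. So the operators $\exp(\pm\sum_l\tau_lN_l)$ are polynomial in the $\tau_l$, and their norms are bounded by a power of $\lambda$. This gives (4.1.1).\qed

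\para{4.5. Proof of Theorem 3.}
Put $G:=F^{p_0}M$. We may assume $G\ne0$.

Suppose first that the variation is pure. Let $\pi:\PP(G)\to Y$ be the bundle of one-dimensional quotients of $G$. The Hodge metric induces a metric on the quotient $\OO(1)$ of $\pi^*G$ outside $\pi^{-1}(E)$. It has semi-positive curvature by (4.3), and logarithmic growth by Lemma~(4.4). For $g:C\to Y$, any quotient line bundle of $g^*G$ is the pull-back of $\OO(1)$ by a lift $C\to\PP(G)$. So its degree is non-negative by Proposition~(4.2). Note that this argument uses only the subbundle $G$, and not the other steps of $F$.

In general, let $W_kM\subset M$ be the subbundles extending the weight filtration, so that $\Gr^W_kM$ is the Deligne extension of a polarizable pure variation. We claim that $G\to M/W_kM$ has constant rank. This is clear on $Y\setminus E$. Given $y\in E$, take a map $\gamma$ from a disk to $Y$ with $\gamma(0)=y$ and $\gamma^{-1}(E)=\{0\}$. The residue of $\gamma^*M$ is a linear combination of commuting nilpotent residues, so $\gamma^*M$ is again a Deligne extension. Its filtrations $\gamma^*F$ and $\gamma^*W$ are the unique extensions by subbundles. By the definition of admissibility ([SZ], [Kas]), the sheaves $\Gr^p_F\Gr^W_l\gamma^*M$ are locally free. Hence so is $\gamma^*M/(\gamma^*G+\gamma^*W_kM)$, and the rank at $y$ equals the generic rank. This proves the claim.

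It follows that the $G_k:=G\cap W_kM$ are subbundles of $G$, and that $G_k/G_{k-1}$ is a subbundle of $\Gr^W_kM$ extending $F^{p_0}\Gr^W_k$. By the pure case, $G_k/G_{k-1}$ is semi-positive. Given a quotient line bundle $L$ of $g^*G$, take the least $k$ for which $g^*G_k\to L$ is nonzero. Its image $L'\subset L$ is a quotient line bundle of $g^*(G_k/G_{k-1})$. So $\deg L\ge\deg L'\ge0$.\qed

\para{4.6. Remarks.}
(i) For compact $P$, the statement of Proposition~(4.2) also follows from Demailly's criterion [Dm, Cor.~6.4], once $h$ is extended as a singular metric; see [FF2, Prop.~3.5]. What is new is the direct proof. The term $\eta\log\sigma$ is the usual Phragm\'en--Lindel\"of device. The term $\delta\log(\rho+\ep)$ is useful because its Laplacian in the direction of $C$ is bounded above independently of $\ep$.

\smallskip
(ii) Lemma~(4.4) and its proof are known. The bound on $A$ is the distance-decreasing property of period maps [GS], proved by Ahlfors' method as in [Si]. The same derivation of the growth estimate is found in [FX, \S2]. The sharp norm estimates of [Sch] and [CKS] are not needed.

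\end{document}
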